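\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bM}{\mathbf M}
\newcommand{\eF}{\mathcal F}
\newcommand{\eH}{\mathcal H}
\newcommand{\eX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title{Recovering singular shapes from their pixelations at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
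\keywords{semialgebraic sets, o-minimal structures, pixelations, normal cycle, flat norm}

\begin{abstract}
We give an algorithm that turns a picture of accuracy $\ve$ of an arbitrary compact semialgebraic set $S\subset\bR^n$ into a polyhedron. For small $\ve$ this polyhedron is homeomorphic to $S$, and its normal cycle is at flat distance $O(\ve)$ from that of $S$. No genericity, regularity or prior information about $S$ is required. The rate is optimal, and it is unattainable for noisy pictures of semianalytic sets. A second, explicit algorithm recovers in polynomial time the homotopy type and, in the limit, the normal cycle of any compact set definable in an o-minimal structure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Rowekamp \cite{Row} and Nicolaescu and Rowekamp \cite{NR} asked how much of a shape can be read off its digital picture. Their picture of a compact set $S$ is the \emph{pixelation} $P_\ve(S)$, the union of the closed cubes of the grid $\ve\bZ^n$ that meet $S$. We allow less accurate data. An \emph{$\ve$-image} of $S\subset\bR^n$ is a finite set $P\subset\bQ^n$ with $d_H(P,S)\le\ve$, where $d_H$ is the Hausdorff distance and $\ve\in(0,1]$ is rational. The centers of the cubes of $P_\ve(S)$ form an $n\ve$-image.

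\medskip
\noindent{\bf The Main Problem.} Given only $\ve$ and an $\ve$-image of $S$, construct a polyhedron $S_\ve$ that has the topology of $S$ and whose normal cycle $\bN^{S_\ve}$ is as close as possible to $\bN^S$.
\medskip

The normal cycle is the current that encodes the perimeter and all the curvature measures of a set. We compare normal cycles in the flat norm $\eF$.

The main theorem of \cite{NR} gives $\bN^{S_\ve}\to\bN^S$, with no rate, for exact pixelations of planar semialgebraic sets on which the first coordinate is a stratified Morse function. The algorithm there must be tuned to a separation exponent, which depends on the cusps of the unknown set. We remove these restrictions and determine the best rate. The following hold in every dimension $n\ge2$, with algorithms that depend only on $n$.

\begin{itemize}
\item[(I)] For every compact semialgebraic $S$ and all small $\ve$, Algorithm \ref{alg:main} returns a polyhedron \emph{homeomorphic} to $S$ with
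\[
\eF(\bN^{S_\ve}-\bN^S)\le C(S)\,\ve .
\]
If the homotopy type is enough, the same rate is reached in polynomial time, with an exponent depending on $S$ (Theorem \ref{th:main}).
\item[(II)] For every compact $S$ definable in any o-minimal structure, the explicit polynomial time Algorithm \ref{alg:explicit} eventually returns the homotopy type of $S$, and the normal cycles of its outputs converge to $\bN^S$ (Theorem \ref{th:explicit}).
\item[(III)] No method has error $o(\ve)$ for all semialgebraic sets, even with exact pixelations. No method has error $O(\ve)$ for all $\ve$-images of all compact semianalytic planar sets (Theorem \ref{th:sharp}).
\end{itemize}

A cusp shows what stands in the way of (I). Remove from $[-1,1]^2$ the slit $\{x>0,\ |y|<x^k\}$, $k\ge2$. Filling in the part of the slit where $x\le\ve^{1/k}$ moves the set by at most $\ve$, but shortens its perimeter by about $2\ve^{1/k}$. So the normal cycle is not a Lipschitz function of the set, even in bounded degree, and the constants in (I) must depend on $S$. To reach the rate $\ve$, an algorithm has to locate a tip that the picture does not show. Our constructions rest on two principles.

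\medskip
\noindent{\bf Principle 1.} Every compact set $S$ has a canonical $C^{1,1}$ defining function $g_S$, which an $\ve$-image determines up to $O(\ve)$. If $S$ is definable, then $|\nabla g_S|\ge g_S$ near $S$, however sharp its cusps are. This inequality has no exponent depending on $S$, so a universal choice of scales can replace the separation exponent.

\medskip
\noindent{\bf Principle 2.} Every compact semialgebraic set belongs to a compact family, defined over $\bQ$, whose parameters are the \emph{distances from finitely many rational points to the set}. Along this family the topology is constant and the normal cycle is Lipschitz. An $\ve$-image gives the parameters up to $\ve$. The families in question can be listed, and the first one that fits the image is eventually a correct one.
\medskip

Section \ref{s:1} fixes the terminology. Sections \ref{s:2} and \ref{s:3} establish the two principles, and Section \ref{s:4} contains the main theorem and the proof of its optimality. Appendix \ref{s:a} lists the facts (A1)--(A6) of tame geometry that we use and proves a polyhedral approximation result. Appendix \ref{s:b} explains the stopping test of the main algorithm.

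\medskip
\noindent{\bf Remark.} The closest results outside \cite{NR} assume some regularity. For sets of positive $\mu$-reach, a condition that excludes the slit above, \cite{CCL} recovers the homotopy type of offsets, and \cite{CCLT} recovers the curvature measures of a fixed offset with error $O(\sqrt\ve)$. For sets of positive reach, \cite{CCM} recovers the curvature measures with error $O(\sqrt\ve)$. Cohen-Steiner and Commaret \cite{CC1} obtain the rate $O(\ve)$ for intrinsic volumes, that is, total curvatures. Their estimate concerns the set itself when it has positive reach, and its $2\ve$-offset when it has positive $\mu$-reach. In \cite{CC2} they prove that normal cycles of bounded mass are continuous under $C^0$-small homotopy equivalences. That theorem starts from approximations whose topology is already under control, and its conclusion is qualitative.

Several of our tools are borrowed. The function $g_S$ is a Lasry--Lions regularization \cite{LL}, related for finite sets to Edelsbrunner's skin surfaces \cite{Ed}. The gradient inequality is a weak form of Kurdyka's \cite{Ku}. Bounding flat norms by straight homotopies follows \cite{CM,CCLT}. Selecting the first hypothesis that fits is Gold's identification by enumeration \cite{Go}. The secant approximations of Appendix \ref{s:a} follow Whitehead \cite{Wh} and Fu \cite{Fu1}.

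\section{Basic facts}\label{s:1}

Compact sets are assumed nonempty, and $d_X$ is the distance function to $X$. \emph{Definable} means definable in an o-minimal expansion of the real field \cite{Dr}; compact semialgebraic and subanalytic sets are examples. A set is \emph{$\bQ$-semialgebraic} if it can be described by polynomials with rational coefficients. The letter $C$ denotes constants that may change from line to line.

We write $\bM$ for mass, $\eH^k$ for Hausdorff measure and $[A]$ for the current of integration over $A$. The flat norm of an integral current $Z$ in $\bR^n\times\bR^n$ is
\[
\eF(Z)=\inf\{\bM(R_1)+\bM(R_2);\ Z=R_1+\pa R_2,\ R_1,R_2\text{ integral currents}\}.
\]
Thus $|Z(\phi)|\le\eF(Z)\max(\|\phi\|_\infty,\|d\phi\|_\infty)$ for every smooth form $\phi$.

The normal cycle $\bN^X$ of a compact definable set is an integral $(n-1)$-cycle supported in $X\times S^{n-1}$. It was constructed in \cite{Fu2} for subanalytic sets (see also \cite{Nic}) and in \cite{CC2} in general. It satisfies $\bN^{X\cup Y}=\bN^X+\bN^Y-\bN^{X\cap Y}$. For a set of positive reach, such as a convex polytope or a $C^{1,1}$ domain, it is integration over the bundle of outer unit normals. We use Fu's approximation theorem \cite{Fu1} in the following form.

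\begin{theorem}[Fu]\label{th:fu}
Let $X,X_1,X_2,\dots$ be compact definable subsets of a fixed ball. Suppose that $\sup_k\bM(\bN^{X_k})<\infty$ and that $\chi(X_k\cap H)\to\chi(X\cap H)$ for almost every closed half-space $H$. Then $\eF(\bN^{X_k}-\bN^X)\to0$.\qed
\end{theorem}

Let $Q$ be the union of a finite complex of convex polytopes. For a cell $\rho$, let $\Tan_\rho$ be the tangent cone of $Q$ at a relative interior point of $\rho$. Then $\bN^Q$ is the sum, over the cells $\rho$, of the currents of integration over $\rho\times(S^{n-1}\cap\rho^\perp)$, suitably oriented, with multiplicity
\begin{equation}\label{eq:index}
i(\rho,v)=1-\chi\bigl(\Tan_\rho\cap\{\langle v,\cdot\rangle=1\}\bigr).
\end{equation}
Here $\chi$ is the homotopy invariant Euler characteristic. Moreover, $|i(\rho,v)|$ is bounded in terms of the number of cells containing $\rho$, and
\begin{equation}\label{eq:proj}
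\pi_\#\bN^Q=\pa[Q],\qquad\pi(x,v):=x.
\end{equation}
These classical facts are immediate for one convex polytope and follow in general by inclusion-exclusion; compare \cite{Nic}.

\begin{lemma}\label{lem:thin}
Let $W$ and $Z$ range over definable families of subsets of a fixed ball, with $\dim W\le n$ and $\dim Z\le n-1$. There is a constant $C$ such that $\eH^n(W)\le C\delta$ whenever every point of $W$ is within distance $\delta$ of $Z$.
\end{lemma}

\begin{proof}
By (A1) we may assume $0<\delta\le1$ and cover $Z$ by $C\delta^{1-n}$ balls of radius $\delta$. The concentric balls of radius $3\delta$ cover $W$, and each meets $W$ in a set of measure at most $C\delta^n$.
\end{proof}

\section{Approximation of definable sets}\label{s:2}

For a compact set $X\subset\bR^n$ put
\[
g_X(x):=\max_{y\in\bR^n}\bigl(d_X(y)^2-2|x-y|^2\bigr).
\]
This function is definable when $X$ is, uniformly in families.

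\begin{lemma}\label{lem:g}
\begin{itemize}
\item[(a)] $d_X^2\le g_X\le2d_X^2$.
\item[(b)] $g_X$ is $C^1$ and $\nabla g_X$ is $4$-Lipschitz.
\item[(c)] $|g_X-g_Y|\le6\,d_H(X,Y)\max(d_X,d_Y)$.
\item[(d)] If $X$ is definable, there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:grad}
|\nabla g_X|\ge g_X\quad\text{on }\{g_X\le c_0\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $d=d_X(x)$ and $r=|x-y|$. The quantity being maximized equals $d^2$ at $y=x$ and is at most $(d+r)^2-2r^2\le2d^2$. This gives (a), and shows that $r\le2d$ and $d_X(y)\le3d$ at a maximizer $y$. Since $d_Y(y)^2\ge d_X(y)^2-2d_H(X,Y)d_X(y)$, (c) follows by symmetry.

The function $g_X+2|x|^2$ is a supremum of affine functions, hence convex. With $\psi(y)=\max_{p\in X}(2\langle y,p\rangle-|p|^2)$ we also have
\begin{equation}\label{eq:qp}
2|x|^2-g_X(x)=\min_y\bigl(\psi(y)+|y-2x|^2\bigr).
\end{equation}
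This is a partial minimum of a jointly convex function, so it is convex too. The two convexity properties give (b).

If (d) fails, curve selection gives a bounded definable $C^1$ arc $\gamma$ in $\{|\nabla g_X|<g_X\}$ that tends to a point of $X$. Such an arc has finite length, and $|(\log g_X\circ\gamma)'|\le|\gamma'|$. So $\log g_X$ is bounded along $\gamma$, which is absurd.
\end{proof}

Suppose that $X$ is definable and satisfies \eqref{eq:grad}, and write $g=g_X$. On $\{0<g\le c_0\}$ define the locally Lipschitz maps $\nu=\nabla g/|\nabla g|$ and $\Gamma(x)=(x,\nu(x))$. For $0<c\le c_0$ put
\[
D_c=\{g\le c\},\qquad\Sigma_c=\Gamma(\pa D_c),\qquad\omega_X(c)=\sup_{0<c'\le c}d_H(\Sigma_{c'},\Sigma_c).
\]
Then $D_c$ is a compact $C^{1,1}$ domain and $\bN^{D_c}=\Gamma_\#\pa[D_c]$.

A definable family $\eX$ of compact subsets of a fixed ball is called \emph{regular} if its members satisfy \eqref{eq:grad} with a common $c_0$. A single compact definable set is a regular family.

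\begin{lemma}\label{lem:limit}
Let $X$ belong to a regular family $\eX$, and let $0<c\le c_0$.
\begin{itemize}
\item[(a)] The inclusion $X\subset D_c$ is a homotopy equivalence.
\item[(b)] $\omega_X(c)\to0$ as $c\to0$. If the o-minimal structure is polynomially bounded, then $\omega_X(c)=O(c^\alpha)$ for some $\alpha>0$.
\item[(c)] With $C$ depending only on $\eX$,
\begin{equation}\label{eq:fill}
\bN^{D_c}-\bN^X=\pa\,\Gamma_\#[D_c\setminus X],\qquad\bM\bigl(\Gamma_\#[D_c\setminus X]\bigr)\le C\omega_X(c).
\end{equation}
\item[(d)] The masses $\bM(\bN^X)$ are bounded in any definable family of compact subsets of a fixed ball, regular or not.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For small $c$ this is (A3), and the flow of $-\nabla g$ extends it to all $c\le c_0$.

(b) On a ball containing all the $\Sigma_c$, the functions $d_{\Sigma_c}$ are bounded and $1$-Lipschitz. They converge pointwise as $c\to0$ by the monotonicity theorem, hence uniformly. So the definable function $\omega_X$ tends to $0$. In a polynomially bounded structure such a function is $O(c^\alpha)$.

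(c), (d) By (A1), the masses $\bM(\bN^{D_c})=\eH^{n-1}(\Sigma_c)$ are bounded uniformly in any definable family. For a closed half-space $H$, (A3) gives $\chi(D_c\cap H)=\chi(X\cap H)$ for small $c$. By Theorem \ref{th:fu}, $\bN^{D_c}\to\bN^X$, and (d) follows from the lower semicontinuity of mass. Next, $\Gamma(D_c\setminus X)=\bigcup_{c'\le c}\Sigma_{c'}$ lies within $\omega_X(c)$ of $\Sigma_c$, so Lemma \ref{lem:thin} gives the mass bound in \eqref{eq:fill}. For the identity, let $c'\to0$ in $\bN^{D_c}-\bN^{D_{c'}}=\pa\,\Gamma_\#[D_c\setminus D_{c'}]$.
\end{proof}

\begin{algo}\label{alg:explicit}
The input is $\ve$ and a finite set $P\subset\bQ^n$.
\begin{enumerate}
\item Put $c=1/\lfloor\ve^{-1/(2n+2)}\rfloor$ and $h=c^{n+1}$, so that $\ve\le h^2$.
\item Cut each cube of the grid $h\bZ^n$ into the $n!$ simplices determined by the orderings of the coordinates. Let $\ell$ be the function that is affine on each simplex and equals $g_P$ on $h\bZ^n$.
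\item Return the polyhedron $Q=\{\ell\le c\}$.\qed
\end{enumerate}
\end{algo}

Only simplices with a vertex within distance $1$ of $P$ matter. By \eqref{eq:qp}, each value of $g_P$ is found by solving a convex quadratic program in $n+1$ variables. So, for fixed $n$, the running time is polynomial in $1/\ve$ and the length of the input.

\begin{theorem}\label{th:explicit}
Let $\eX$ be a regular family. There is a constant $C$ such that, for $S\in\eX$, $\ve<1/C$ and every $\ve$-image of $S$, the output $Q$ of Algorithm \ref{alg:explicit} contains $S$, the inclusion is a homotopy equivalence, and
\[
d_H(Q,S)\le\sqrt{2c},\qquad\eF(\bN^Q-\bN^S)\le C\bigl(c+\omega_S(2c)\bigr).
\]
In particular, $\bN^Q\to\bN^S$ as $\ve\to0$ for every compact definable $S$. If $S$ is subanalytic, the error is $O(\ve^\alpha)$ for some $\alpha=\alpha(S)>0$.
\end{theorem}

\begin{proof}
Write $g=g_S$ and take $\ve$ small, so that $2c\le c_0$ and $h/c=c^n$ is small. A simplex meeting $Q\cup\{g\le1\}$ lies at bounded distance from $S$. At its vertices $|g_P-g|\le Ch^2$, by Lemma \ref{lem:g}(c). By Lemma \ref{lem:g}(b), on such a simplex
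\begin{equation}\label{eq:interp}
|\ell-g|\le Ch^2,\qquad|\nabla\ell-\nabla g|\le Ch.
\end{equation}
Hence $D_{c/2}\subset\{\ell<c\}\subset Q\subset\{g<2c\}$, which gives the bound on $d_H(Q,S)$. On the shell $A=\{c/2\le g\le2c\}$ we have $|\nabla g|\ge c/2$, so $\nu|_A$ is $(C/c)$-Lipschitz.

\smallskip
\noindent{\bf Step 1.} \emph{The homotopy type.} By \eqref{eq:interp}, $\ell$ decreases along the flow of $-\nabla g$ in $A$. This flow, stopped on $\pa D_{c/2}$, deformation retracts $Q$ onto $D_{c/2}$. Now use Lemma \ref{lem:limit}(a).

\smallskip
\noindent{\bf Step 2.} \emph{The support of $\bN^Q$.} The polytopes $\sigma\cap Q$, with $\sigma$ a simplex, and their faces form a complex in which each cell lies in boundedly many others. By \eqref{eq:index}, only the cells $\rho\subset\{\ell=c\}$ contribute to $\bN^Q$.

If $\ell(x)=c$, then $|g(x)-c|\le Ch^2$. Moving from $x$ to $x\pm h\nu(x)$ raises, respectively lowers, $g$ by at least $hc/2-2h^2$, which is much larger than $h^2$. So $x$ is within $h$ of $\pa D_c$. By (A1), at most $Ch^{1-n}$ cells contribute.

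Let $x$ be a relative interior point of such a cell $\rho$. Suppose that $v$ is outside the convex cone generated by the gradients $\nabla\ell|_\sigma$ of the $n$-simplices $\sigma\ni x$. Then there is a vector $w$ with $\langle w,v\rangle=1$ and $\langle w,\nabla\ell|_\sigma\rangle\le0$ for all these $\sigma$. Therefore $\Tan_\rho+\bR_{\ge0}w\subset\Tan_\rho$. The set $\Tan_\rho\cap\{\langle v,\cdot\rangle=1\}$ is then star-shaped about $w$, and $i(\rho,v)=0$. In view of \eqref{eq:interp}, we conclude that
\begin{equation}\label{eq:support}
i(\rho,v)\ne0\ \Longrightarrow\ |v-\nu(x)|\le Ch/c\quad\text{for all }x\in\rho.
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{The flat distance.} Consider the homotopy $\Phi(u,x,v)=(x,(1-u)v+u\nu(x))$, $0\le u\le1$. By \eqref{eq:proj},
\[
\Gamma_\#\pa[Q]-\bN^Q=\pa\,\Phi_\#\bigl([0,1]\times\bN^Q\bigr).
\]
Let $\rho$ be a contributing cell of dimension $j$. By \eqref{eq:support}, the part of $\bN^Q$ that it carries has mass at most $Ch^j(h/c)^{n-1-j}$. On this part the derivatives of $\Phi$ in $u$, $x$ and $v$ are bounded by $Ch/c$, $C/c$ and $1$, so the Jacobian is at most $C(h/c)c^{-j}$. Each cell thus contributes mass at most $C(h/c)^n$, and
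\[
\eF\bigl(\Gamma_\#\pa[Q]-\bN^Q\bigr)\le Ch^{1-n}(h/c)^n=Cc.
\]
Finally, \eqref{eq:fill} at the level $c/2$ gives $\Gamma_\#\pa[Q]-\bN^S=\pa\,\Gamma_\#[Q\setminus S]$. Since $Q\subset D_{2c}$, the mass of $\Gamma_\#[Q\setminus S]$ is at most $C\omega_S(2c)$.
\end{proof}

\section{Rigidity results}\label{s:3}

We give the parameter space $\bR^m$ the maximum norm. For a family $(S_t)$ we write $g_t$, $D_{t,c}$, $\Sigma_{t,c}$, $\omega_t$ for the objects that Section \ref{s:2} attaches to $S_t$.

\begin{definition}\label{def:model}
A \emph{model} consists of an integer $L\ge2$, points $p_1,\dots,p_m\in\bQ^n$ with $m\ge0$, a closed box $B\subset\bR^m$ with rational vertices, a $\bQ$-semialgebraic family $(S_t)_{t\in B}$ of compact subsets of $\{|x|\le L\}$, and a $\bQ$-semialgebraic trivialization of this family over $B$. For all $s,t\in B$ and $0<c\le1/L$ we require:
\begin{itemize}
\item[(M1)] $d_{S_t}(p_i)=t_i$ for $i=1,\dots,m$;
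\item[(M2)] $|\nabla g_t|\ge g_t$ on $\{g_t\le1/L\}$, and $\omega_t(c)\le Lc^{1/L}$;
\item[(M3)] $d_H(S_s,S_t)\le L|s-t|$ and $d_H(\Sigma_{s,c},\Sigma_{t,c})\le L|s-t|$.
\end{itemize}
The sets $S_t$ are the \emph{members} of the model.\qed
\end{definition}

The members of a model form a regular family, and they are all semialgebraically homeomorphic. A model is specified by finitely many integers, and the requirements on it are first order sentences about the real field. By (A6), a computer can produce a list $M_1,M_2,\dots$ of all models.

\begin{proposition}\label{prop:lip}
For every model there is a constant $C$ such that $\eF(\bN^{S_s}-\bN^{S_t})\le C|s-t|$ for all $s,t\in B$.
\end{proposition}

\begin{proof}
Fix $0<c\le1/L$, put $t(u)=(1-u)s+ut$, and consider
\[
E=\{(u,z);\ 0\le u\le1,\ z\in\Sigma_{t(u),c}\}.
\]
By (M3) and Lemma \ref{lem:g}(b),(c), both $g_{t(u)}(x)$ and its $x$-gradient are continuous in $(u,x)$. The gradient does not vanish at the level $c$. By the implicit function theorem with a continuous parameter, $\{g_{t(u)}(x)=c\}$ is a compact topological hypersurface of $[0,1]\times\bR^n$, oriented as the boundary of the sublevel set. The set $E$ is a continuous graph over it. Thus $E$ is a compact semialgebraic oriented topological $n$-manifold with boundary, and by (A4) it defines an integral current. Its image $R$ under $(u,z)\mapsto z$ satisfies
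\[
\pa R=\pm\bigl(\bN^{D_{t,c}}-\bN^{D_{s,c}}\bigr).
\]

The current $R$ is carried by $W=\bigcup_u\Sigma_{t(u),c}$. The fibers of $E\to W$ are finite outside a set of dimension less than $n$, and the finite fibers have cardinality bounded independently of $s,t,c$. So $\bM(R)\le C\eH^n(W)$. By (M3), $W$ lies within $L|s-t|$ of $\Sigma_{s,c}$. Lemma \ref{lem:thin} gives $\bM(R)\le C|s-t|$, with $C$ independent of $s,t,c$. Now let $c\to0$ and use Lemma \ref{lem:limit}.
\end{proof}

It remains to show that there are enough models. Call $t^0\in\bR^m$ \emph{generic} if its coordinates are algebraically independent over $\bQ$. No nonzero rational polynomial vanishes at such a point. Therefore
\begin{equation}\label{eq:generic}
\text{a $\bQ$-semialgebraic set containing a generic point is a neighborhood of it.}
\end{equation}

\begin{lemma}\label{lem:param}
Let $S\subset\bR^n$ be compact and semialgebraic. There are $p_1,\dots,p_m\in\bQ^n$ and a $\bQ$-semialgebraic family $(S_t)_{t\in\bR^m}$ such that the point $t^0=(d_S(p_1),\dots,d_S(p_m))$ is generic and $S=S_{t^0}$.
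\end{lemma}

\begin{proof}
Let $\bK\subset\bR$ be the real closure of the field generated by the numbers $d_S(p)$, $p\in\bQ^n$. These numbers are algebraic over the field generated by the coefficients in a description of $S$. So $\bK$ has finite transcendence degree, and we can choose the $p_i$ so that $t^0$ is a transcendence basis. Every element of $\bK$ is the value at $t^0$ of a $\bQ$-semialgebraic function. It therefore suffices to show that $S$ can be described with coefficients in $\bK$.

There is a nonzero real polynomial $F$ with $F(x,d_S(x))\equiv0$. Write $F=\sum_ib_iF_i$, where the $F_i\in\bK[x,y]$ are nonzero and the $b_i\in\bR$ are linearly independent over $\bK$. For $p\in\bQ^n$ the numbers $F_i(p,d_S(p))$ lie in $\bK$, so they all vanish. By continuity, $F_1(x,d_S(x))\equiv0$.

Take a cylindrical decomposition adapted to $F_1$ and defined over $\bK$. Over each open cell of $\bR^n$, the zero set of $F_1$ is a finite disjoint union of graphs of continuous functions defined over $\bK$. The cell is connected, so $d_S$ coincides there with one of these functions. The graph of $d_S$ is the closure of the union of the graphs so selected. Hence $d_S$ and $S=d_S^{-1}(0)$ are defined over $\bK$.
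\end{proof}

\begin{lemma}\label{lem:speed}
Let $U\subset\bR^m$ be an open rational box containing a generic point $t^0$. Let $A_{t,c}$, $t\in U$, $0<c\le c_0$, be a $\bQ$-semialgebraic family of compact subsets of a fixed ball. There are an integer $L$ and a closed rational box $B\subset U$ containing $t^0$ such that
\[
d_H(A_{s,c},A_{t,c})\le L|s-t|\qquad\text{for all }s,t\in B,\ 0<c\le1/L.
\]
\end{lemma}

\begin{proof}
Assume $m\ge1$. For $z$ in the closed ball, which we take to have rational center and radius, let $f(t,c,z)$ be the distance from $z$ to $A_{t,c}$. Put
\[
\lambda(t,c,z)=\limsup_{s\to t}\frac{|f(s,c,z)-f(t,c,z)|}{|s-t|},\qquad\Lambda(t,c)=\min\Bigl(\frac1c,\ \sup_z\lambda(t,c,z)\Bigr).
\]
Choose semialgebraically a point $z(t,c)$ at which $\lambda\ge\Lambda/2$. The map
\[
w(t,c)=\bigl(z(t,c),\,f(t,c,z(t,c))\bigr)
\]
is semialgebraic and bounded. Since $f$ is $1$-Lipschitz in $z$,
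\[
|f(s,c,z(t,c))-f(t,c,z(t,c))|\le2|w(s,c)-w(t,c)|.
\]
Hence $\Lambda\le C|D_tw|$ wherever $w(\cdot,c)$ is differentiable, which is almost everywhere. On each line parallel to a coordinate axis, each component of $w(\cdot,c)$ has a uniformly bounded number of intervals of monotonicity. Consequently
\[
\int_U\Lambda(t,c)\,dt\le C\int_U|D_tw(t,c)|\,dt\le C,
\]
with $C$ independent of $c$.

By Fatou's lemma, the limit of $\Lambda(t,c)$ as $c\to0$, which exists in $[0,\infty]$, is finite for almost every $t$. The set where it is infinite is $\bQ$-semialgebraic with empty interior, so by \eqref{eq:generic} it misses $t^0$. Thus there is an integer $L$ such that $\lambda(t^0,c,z)\le L$ for all $z$ and all $c\le1/L$. By \eqref{eq:generic} again, the same holds at every point of a box $B$ around $t^0$. So each $f(\cdot,c,z)$ with $c\le1/L$ is $L$-Lipschitz on $B$. Take the supremum over $z$.
\end{proof}

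\begin{theorem}\label{th:models}
Every compact semialgebraic set $S\subset\bR^n$ is a member of a model.
\end{theorem}

\begin{proof}
Write $S=S_{t^0}$ as in Lemma \ref{lem:param}. By Lemmas \ref{lem:g}(d) and \ref{lem:limit}(b), for a large integer $L$ the set $S_{t^0}$ is a compact subset of $\{|x|\le L\}$ satisfying (M1) and (M2). These are $\bQ$-semialgebraic conditions on $t$, so they hold near $t^0$ by \eqref{eq:generic}. By (A2) and \eqref{eq:generic}, the family is $\bQ$-semialgebraically trivial near $t^0$. Apply Lemma \ref{lem:speed} to $A_{t,c}=S_t$ and to $A_{t,c}=\Sigma_{t,c}$. After shrinking the box and increasing $L$, which preserves (M2), we obtain (M3).
\end{proof}

\section{Approximation of semialgebraic sets}\label{s:4}

To pass from a member of a model to a polyhedron we need the next result. It is proved in Appendix \ref{s:a}.

\begin{proposition}\label{prop:pl}
Let $T\subset\bR^n$ be compact and semialgebraic, and let $\delta>0$. There is a polyhedron $Q\subset\bR^n$ with rational vertices, semialgebraically homeomorphic to $T$, such that $d_H(Q,T)<\delta$ and $\eF(\bN^Q-\bN^T)<\delta$.
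\end{proposition}

\begin{algo}\label{alg:main}
The input is $\ve$ and a finite set $P\subset\bQ^n$.
\begin{enumerate}
\item Go through the models $M_1,M_2,\dots$ in order. For each one, compute rational numbers within $\ve$ of $d_P(p_1),\dots,d_P(p_m)$, and let $t$ be the coordinatewise projection of this vector to $B$. Stop at the first model for which
\begin{equation}\label{eq:test}
d_H(S_t,P)\le3L\ve,
\end{equation}
and put $T=S_t$.
\item Search the rational polyhedra for one that satisfies Proposition \ref{prop:pl} for $T$ with $\delta=\ve$. Return it as $S_\ve$.
\end{enumerate}
The \emph{fast variant} replaces (2) by the following step.
\begin{enumerate}
\item[(2$'$)] Put $\ve'=\ve^{(2n+2)L}$. Run Algorithm \ref{alg:explicit} on $\ve'$ and the centers of the cubes of $P_{\ve'/n}(T)$. Return its output as $S'_\ve$.\qed
\end{enumerate}
\end{algo}

Appendix \ref{s:b} shows that the search in (2) is effective. We can now prove the main result.

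\begin{theorem}\label{th:main}
Algorithm \ref{alg:main} terminates on every input. For every compact semialgebraic set $S\subset\bR^n$ there are $C,\ve_0>0$ such that the following hold for all $\ve<\ve_0$ and all $\ve$-images of $S$.
\begin{itemize}
\item[(a)] The polyhedron $S_\ve$ is semialgebraically homeomorphic to $S$, and
\[
d_H(S_\ve,S)\le C\ve,\qquad\eF(\bN^{S_\ve}-\bN^S)\le C\ve.
\]
\item[(b)] The polyhedron $S'_\ve$ is homotopy equivalent to $S$ and satisfies the same two inequalities. It is computed in time bounded by a polynomial, depending on $S$, in $1/\ve$ and the length of the input.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $P$ is an $\ve$-image of a member $S_{t^0}$ of some model. By (M1), $|d_P(p_i)-t_i^0|\le\ve$, so the parameter computed for this model satisfies
\begin{equation}\label{eq:close}
|t-t^0|\le2\ve.
\end{equation}
By (M3), $d_H(S_t,P)\le(2L+1)\ve$, and the model passes the test \eqref{eq:test}. Any input $P$ is an $\ve$-image of itself and, by Theorem \ref{th:models}, a member of a model. So step (1) always terminates. Step (2) terminates by Proposition \ref{prop:pl} and Appendix \ref{s:b}.

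Let $M_j$ be the first model that has $S$ as a member, say $S=S_{t^0}$. For $i<j$, the members of $M_i$ form a compact set in the Hausdorff metric, by (M3). This set is at a distance $\gamma_i>0$ from $S$. If $L_i$ is the integer of $M_i$, the test for $M_i$ fails as soon as $(3L_i+1)\ve<\gamma_i$. Hence step (1) selects $M_j$ for all small $\ve$, whatever the image.

The set $T$ is then semialgebraically homeomorphic to $S$. By \eqref{eq:close}, (M3) and Proposition \ref{prop:lip},
\[
d_H(T,S)\le2L\ve,\qquad\eF(\bN^T-\bN^S)\le C\ve.
\]
Together with the conditions imposed in step (2), this proves (a).

For (b), apply Theorem \ref{th:explicit} to the regular family of members of $M_j$. The level used in step (2$'$) is $c=1/\lfloor\ve^{-L}\rfloor\le2\ve^L$. So $\sqrt{2c}\le2\ve$, and $\omega_t(2c)\le2L\ve$ by (M2). For small $\ve$ it follows that $S'_\ve\simeq T$, $d_H(S'_\ve,T)\le2\ve$ and $\eF(\bN^{S'_\ve}-\bN^T)\le C\ve$.

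Listing $M_1,\dots,M_j$ takes a time that depends only on $S$. The tests \eqref{eq:test} and the pixelation of $T$ amount to deciding polynomially many sentences with a bounded number of variables and bounded degrees. By (A6) this takes polynomial time, and so does Algorithm \ref{alg:explicit}.
\end{proof}

The curvature measures of $X$ are given by $\int f\,d\Phi_k^X=\bN^X(f\eta_k)$, $0\le k<n$, where the $\eta_k$ are universal smooth forms \cite{Fu2}. Smoothing $f$, we obtain the following consequence.

\begin{corollary}
In the setting of Theorem \ref{th:main}, for every bounded Lipschitz function $f$ on $\bR^n$,
\[
\Bigl|\int f\,d\Phi_k^{S_\ve}-\int f\,d\Phi_k^S\Bigr|\le C\ve\bigl(\|f\|_\infty+\operatorname{Lip}f\bigr),
\]
and likewise for $S'_\ve$.\qed
\end{corollary}

The next result shows that neither the rate nor the semialgebraicity hypothesis in Theorem \ref{th:main} can be improved. A \emph{rule} is any map, computable or not, that assigns to each input a compact definable set $S_\ve$.

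\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(a)] For every rule there is a one-point set $S\subset\bR^n$ such that, on the exact pixelations of $S$,
\[
\limsup_{\ve\to0}\ \ve^{-1}\eF(\bN^{S_\ve}-\bN^S)>0.
\]
\item[(b)] For every rule in the plane there are a compact semianalytic set $S$, numbers $\ve_k\to0$ and $\ve_k$-images of $S$ on which
\[
\eF(\bN^{S_{\ve_k}}-\bN^S)\ge C^{-1}\ve_k\log(1/\ve_k).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Multiplying the volume form of $S^{n-1}$ by $x_1$ and cutting off, we get a smooth compactly supported form $\phi$ with $\bN^{\{p\}}(\phi)=p_1$ for $p\in[0,1]^n$. Let $\ve=1/k$. For $p$ in the interior of a cube of the grid, the number $\bN^{S_\ve}(\phi)$ depends only on that cube. So it differs from $p_1$ by at least $\ve/4$ on a subset of $[0,1]^n$ of measure at least $1/2$. Some point $p$ belongs to infinitely many of these subsets. Take $S=\{p\}$.

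(b) For a sequence $b_k\in\{0,1\}$ put
\[
u(x)=\sum_{k\ge1}b_k4^{-k}\sin kx,\qquad S=\{0\le x\le2\pi,\ -1\le y\le u(x)\}.
\]
The function $u$ is real analytic, with $|u|\le1/3$ and $|u'|\le4/9$. Choose a smooth compactly supported function $\psi(v)$ that equals $-v_1/v_2$ on the unit vectors with $v_2\ge1/2$ and vanishes at $(0,-1)$. The forms $\phi_k=\psi(v)\cos(kx)\,dx$ and their differentials $\cos(kx)\,d\psi\wedge dx$ are bounded uniformly in $k$. Only the top side of $S$ contributes to $\bN^S(\phi_k)$. Up to a fixed sign,
\[
\bN^S(\phi_k)=\int_0^{2\pi}u'(x)\cos kx\,dx=\pi kb_k4^{-k}.
\]

Put $\ve_k=2\cdot4^{-k}$ and choose the $b_k$ inductively. Given $b_1,\dots,b_{k-1}$, take a finite set $P_k\subset\bQ^2$ within Hausdorff distance $\frac23 4^{-k}$ of the region defined by the corresponding partial sum. Since $\sum_{i\ge k}4^{-i}=\frac43 4^{-k}$, this is an $\ve_k$-image of $S$ whatever the later choices are. Run the rule on $(\ve_k,P_k)$. One of the two values of $b_k$ gives
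\[
|\bN^{S_{\ve_k}}(\phi_k)-\bN^S(\phi_k)|\ge\tfrac\pi4k\ve_k,
\]
and we choose that one.
\end{proof}

\begin{remark}
Here is what we do not prove. We have no bound on the time taken by step (2), and the enumeration in step (1) is of theoretical interest only. The masses $\bM(\bN^T)$ stay bounded by Lemma \ref{lem:limit}(d), but we do not claim this for the polyhedra, whereas the planar construction of \cite{NR} does have bounded mass. Finally, Theorem \ref{th:sharp}(b) uses noise, and leaves open the best rate for exact pixelations of semianalytic sets.
\end{remark}

\appendix

\section{Tame geometry and polyhedral approximation}\label{s:a}

Besides cell decomposition, monotonicity, curve selection, definable choice and uniform finiteness \cite{BCR,Dr}, we use the following facts.

\begin{itemize}
\item[(A1)] Let $A$ range over a definable family of subsets of dimension at most $k$ of a fixed ball. There is $C$ such that each $A$ meets every ball of radius $r$ in a set of $\eH^k$-measure at most $Cr^k$, and is covered by $Cr^{-k}$ balls of radius $r$ when $r\le1$. These are the Cauchy--Crofton and Vitushkin bounds \cite{YC}. They depend only on a bound for the number of components of affine sections.
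\item[(A2)] (Hardt) A continuous semialgebraic map is semialgebraically trivial over each piece of a finite semialgebraic partition of its target \cite[\S9.3]{BCR}. The theorem holds over the real algebraic numbers, so for a $\bQ$-semialgebraic map the partition and the trivializations can be taken $\bQ$-semialgebraic.
\item[(A3)] If $f\ge0$ is continuous and definable on a compact definable set, then $f^{-1}(0)\subset\{f\le c\}$ is a homotopy equivalence for small $c>0$ \cite[Ch.~8, 9]{Dr}.
\item[(A4)] A compact semialgebraic set has a semialgebraic triangulation, compatible with finitely many given semialgebraic subsets, that is $C^1$ on each closed simplex. This holds over every real closed field \cite{OS,CP}. In particular, a compact semialgebraic oriented topological manifold with boundary defines an integral current that obeys Stokes' formula.
\item[(A5)] (Efroymson) On an open semialgebraic set, a continuous semialgebraic function can be approximated by a smooth semialgebraic one, with error below any given positive continuous semialgebraic function \cite[\S8.8]{BCR}.
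\item[(A6)] (Tarski) First order sentences about the real field with rational coefficients are decidable. The time is polynomial when the degrees and the number of variables are bounded \cite{BPR}.
\end{itemize}

Secant approximation needs a triangulation that is nondegenerate up to the boundary of each simplex, and a cusp has none. We therefore start by deforming the set. The next lemma is the classical proof of the triangulation theorem with a smoothing parameter added.

\begin{lemma}\label{lem:triang}
Let $T_1,\dots,T_r$ be bounded semialgebraic subsets of $\bR^n$, $n\ge0$. There are a finite simplicial complex $K$ and a continuous semialgebraic map $(\tau,x)\mapsto f_\tau(x)$ from $[0,1]\times|K|$ to $\bR^n$ with these properties.
\begin{itemize}
\item The map $f_0$ is injective, and each $T_i$ is the image under $f_0$ of a union of open simplices.
\item For $\tau>0$, the map $f_\tau$ is bi-Lipschitz, and smooth on each closed simplex.
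\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The topological boundaries of the $T_i$ lie in the zero set of a nonconstant polynomial. After a linear change of the coordinates $(x,y)\in\bR^{n-1}\times\bR$, we may take it monic in $y$. The real parts $\xi_1\le\dots\le\xi_l$ of its complex roots are continuous semialgebraic functions of $x$. For a large closed ball $B\subset\bR^{n-1}$, all the $T_i$ lie in $\{x\in B,\ \xi_1\le y\le\xi_l\}$. An open vertical segment between consecutive graphs is either contained in $T_i$ or disjoint from it.

Apply the induction hypothesis to $B$ and to its subsets defined by the conditions
\[
\xi_j=\xi_{j+1},\qquad(x,\xi_j)\in T_i,\qquad\bigl(x,\tfrac12(\xi_j+\xi_{j+1})\bigr)\in T_i.
\]
We get $K$ and $f$, and may assume $f_0(|K|)=B$. Put $\delta_j=(\xi_{j+1}-\xi_j)\circ f_0$. After a barycentric subdivision, each $\{\delta_j=0\}$ is a full subcomplex. Let $\lambda_j$ be affine on simplices, equal to $0$ at the vertices of this subcomplex and to $1$ at the others. Then $\lambda_j$ and $\delta_j$ have the same zeros.

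By the semialgebraic Tietze theorem and (A5), there are functions $a_\tau(x)$ and $q_{j,\tau}(x)$, smooth and semialgebraic in $(\tau,x)$ for $\tau>0$, such that on $|K|$
\[
|a_\tau-\xi_1\circ f_0|<\tau,\qquad0<q_{j,\tau}-\frac{\delta_j}{\lambda_j+\tau}<\tau.
\]
Put $\delta_{j,\tau}=\lambda_jq_{j,\tau}$, $\delta_{j,0}=\delta_j$ and $a_0=\xi_1\circ f_0$. By Dini's theorem, $\delta_{j,\tau}\to\delta_j$ uniformly as $\tau\to0$.

Let $\Lambda_j=\sum_{i<j}\lambda_i$. The polyhedron $\{(x,y);\ x\in|K|,\ 0\le y\le\Lambda_l(x)\}$ is divided into convex cells by the graphs of the $\Lambda_j$ over the simplices of $K$. Let $K'$ be a simplicial subdivision of this cell complex. For $0\le s\le1$ define
\[
f'_\tau\bigl(x,\Lambda_j(x)+s\lambda_j(x)\bigr)=\Bigl(f_\tau(x),\ a_\tau(x)+\sum_{i<j}\delta_{i,\tau}(x)+s\,\delta_{j,\tau}(x)\Bigr).
\]
(If $l=1$, this is read as $f'_\tau(x,0)=(f_\tau(x),a_\tau(x))$.) The map $f'$ is well defined, semialgebraic and continuous, also at $\tau=0$.

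The map $f'_0$ is injective. It sends each open cell onto a graph or a band over the image of an open simplex, and that graph or band is contained in $T_i$ or disjoint from it. For $\tau>0$ the last term in the formula equals $(y-\Lambda_j(x))q_{j,\tau}(x)$. So $f'_\tau$ is smooth on each closed cell, hence Lipschitz, and its last coordinate increases in $y$ with slope bounded below by a positive constant. Since $f_\tau$ is bi-Lipschitz, so is $f'_\tau$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:pl}.} Apply Lemma \ref{lem:triang} to $T$, and replace $K$ by the subcomplex with $f_0(|K|)=T$. Put $T_\tau=f_\tau(|K|)$.

\smallskip
\noindent{\bf Step 1.} \emph{$\bN^{T_\tau}\to\bN^T$ as $\tau\to0$.} This is an instance of the continuity phenomenon of \cite{CC2}; we deduce it from Theorem \ref{th:fu}. The masses are bounded by Lemma \ref{lem:limit}(d). Fix a linear form $\xi$ and put $A(\tau,a)=\{\xi\circ f_\tau\ge a\}\subset|K|$.

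Apply (A2) to the map $(\tau,x)\mapsto(\tau,\xi(f_\tau(x)))$. For all but finitely many $a$ there is $\eta>0$ such that, with $I=(a-3\eta,a+3\eta)$, each of the sets $(0,\eta)\times I$ and $\{0\}\times I$ lies in a single piece of the partition. For fixed $\tau\in[0,\eta)$, all inclusions between the sets $A(\tau,a')$, $a'\in I$, are then homotopy equivalences. For small $\tau$,
\[
A(0,a+\eta)\subset A(\tau,a)\subset A(0,a-\eta)\subset A(\tau,a-2\eta).
\]
Both composites of two consecutive inclusions are homotopy equivalences, so all three inclusions are. Thus $\chi(A(\tau,a))=\chi(A(0,a))$ for small $\tau$, and Theorem \ref{th:fu} applies.

\smallskip
\noindent{\bf Step 2.} \emph{Secant approximation.} Fix a small $\tau>0$ and write $f=f_\tau$. Order the vertices of $K$. This identifies each simplex with a set $\{1\ge x_1\ge\dots\ge x_d\ge0\}$, which we cut along the hyperplanes $x_i\in\frac1k\bZ$ and $x_i-x_j\in\frac1k\bZ$. These subdivisions agree on common faces, and their simplices have finitely many shapes up to scaling. The piecewise linear interpolant $f^k$ of $f$ therefore satisfies
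\[
|f^k-f|\le C/k^2,\qquad|Df^k-Df|\le C/k.
\]
So $f^k-f$ has Lipschitz constant $O(1/k)$ on $|K|$, and $f^k$ is uniformly bi-Lipschitz for large $k$. We claim that $\bN^{f^k(|K|)}\to\bN^{T_\tau}$. By inclusion-exclusion it suffices to treat the image of one closed simplex $\sigma$ of $K$. We check the two hypotheses of Theorem \ref{th:fu}.

\emph{Mass.} Let $\rho$ be a $j$-simplex of the subdivision whose interior lies in the interior of an $i$-face $\sigma'$ of $\sigma$. Choose an $i$-simplex $\rho'$ of the subdivision with $\rho\subset\rho'\subset\sigma'$, and let $V$ be the linear $i$-plane parallel to $f^k(\rho')$. Let $v\perp f^k(\rho)$ be a unit vector whose component in $V$ exceeds $C_1/k$, where $C_1$ is a large constant. The derivatives of $f^k$ on the simplices around $\rho$ differ by $O(1/k)$. Hence there is a vector $w$ tangent to $\sigma'$ with $\langle v,Df^k(w)\rangle>0$ on all the top dimensional simplices of the subdivision of $\sigma$ that contain $\rho$.

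The tangent cone of $\sigma$ along $\rho$ is convex and invariant under translation by $\bR w$. The directional derivative of $f^k$ maps it homeomorphically onto the tangent cone of $f^k(\sigma)$. The preimage of the slice in \eqref{eq:index} meets each line of the cone parallel to $w$ exactly once. It is thus homeomorphic to a convex set, and the multiplicity at $v$ is zero.

So the vectors $v$ with nonzero multiplicity form a set of measure at most $Ck^{j-i}$. The simplex $f^k(\rho)$ has volume at most $Ck^{-j}$, and there are at most $Ck^i$ such simplices $\rho$. The multiplicities are bounded, so the masses are bounded.

\emph{Euler characteristics.} Fix a linear form $\xi$. Almost every $a$ is a regular value of $\xi\circ f$ on every face of $\sigma$. For such $a$, a partition of unity gives $\eta>0$ and a smooth vector field, tangent to all faces, along which $\xi\circ f$ has positive derivative on $\{|\xi\circ f-a|\le\eta\}$. For large $k$, the function $\xi\circ f^k$ also increases along this field there, and $|\xi\circ f^k-\xi\circ f|<\eta$. The flow deformation retracts both $\{\xi\circ f^k\ge a\}$ and $\{\xi\circ f\ge a\}$ onto $\{\xi\circ f\ge a+\eta\}$. Their Euler characteristics agree, and the claim follows.

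\smallskip
\noindent{\bf Step 3.} For $\tau$ small and then $k$ large, the polyhedron $f^k(|K|)$ has all the required properties except rationality. Move its vertices slightly to rational points. The map remains an embedding, and the normal cycle of each simplex varies continuously. By inclusion-exclusion, so does that of the union.\qed

\section{The stopping test}\label{s:b}

In step (2) of Algorithm \ref{alg:main} the set $T$ is $\bQ$-semialgebraic. For a rational polyhedron $Q$, the inequality $d_H(Q,T)<\ve$ is decidable by (A6). So is the existence of a semialgebraic homeomorphism $Q\to T$ described by a given number of polynomials of given degree. The lemma below handles the remaining condition. We run these tests for all $Q$ and all bounds in parallel, and stop at the first $Q$ that passes all three.

\begin{lemma}
There is a procedure which, given compact $\bQ$-semialgebraic sets $X,Y\subset\bR^n$ and a rational $\delta>0$, halts if and only if $\eF(\bN^X-\bN^Y)<\delta$.
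\end{lemma}

\begin{proof}
Find a rational $c>0$ such that \eqref{eq:grad} holds for $X$ with $c_0=c$, and put $G=\Gamma(D_c\setminus X)$. By (A4), (A6) and exhaustive search, find a $\bQ$-semialgebraic triangulation $f:|K|\to\overline G$ that is compatible with $G$ and $C^1$ on closed simplices. Orient the $n$-simplices so that $\pi\circ f$ preserves orientation, and let $z$ be their sum. Then $f_\#z=\Gamma_\#[D_c\setminus X]$. By \eqref{eq:fill}, $\bN^X=f_\#z'$, where $-z'$ is the part of $\pa z$ lying over $X$.

Let $f^k$ interpolate $f$ linearly on the subdivisions used in Appendix \ref{s:a}. The straight homotopy gives $\eF(\bN^X-f^k_\#z')\le C/k$, with $C$ computable from $z'$ and a Lipschitz constant of $f$. Do the same for $Y$. We obtain integral polyhedral cycles $Z_k$ with algebraic vertices, and a computable constant $C$, such that
\[
\eF(\bN^X-\bN^Y-Z_k)\le C/k.
\]

For a polyhedral chain, the infimum defining $\eF$ can be taken over integral polyhedral chains $R_1,R_2$ \cite[\S4.2]{Fed}. Fix the number of their simplices and the multiplicities. The existence of $R_1,R_2$ with $Z_k=R_1+\pa R_2$ and $\bM(R_1)+\bM(R_2)<\delta-C/k$ is then a first order statement about the vertices, so it is decidable. Go through all $k$ and all such data, and halt when one of these statements is true. This happens exactly when $\eF(\bN^X-\bN^Y)<\delta$.
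\end{proof}

\end{document}
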